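\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\tr}{^{\sf T}}
\newcommand{\he}{^{\sf H}}
\newcommand{\M}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Exact Stepsize Region of Decentralized Inexact Proximal Gradient Methods for Convex Composite Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact stepsize region of the decentralized inexact proximal gradient method (D-iPGM) of Guo, Shi, Cao and Wang. Let $\ell$ be the normalized primal stepsize and $b$ the normalized product of the primal and dual stepsizes. Convergence holds for all convex problems if and only if $\ell<2$ and $b<(1+4u)/(1+u)^2$, where $u=\min\{1/2,\sqrt{1-\ell/2}\}$. In particular, the network-independent bound on the stepsize product rises from $1/2$ to $2/3$ whenever $\ell\le 3/2$. The same region is exact for NIDS and for the general primal-dual methods AFBA/PDDY and PD3O. In the whole region, and with inexact proximal steps, we prove an $O(1/k)$ ergodic rate, an $o(1/k)$ rate for the squared residual of the last iterate, and a linear rate under metric subregularity. The last-iterate rate holds for every nonincreasing summable sequence of tolerances. At every point outside the region, an example with two agents has an orbit of period two.
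\end{abstract}

\section{Introduction}
We study a network of $N$ agents that cooperate to solve
\begin{equation}\label{problem}
\min_{\mathrm{x}\in\R^n}\ \sum_{i=1}^N\big(f_i(\mathrm{x})+g_i(\mathrm{x})\big).
\end{equation}
Agent $i$ alone knows the convex $L_i$-smooth function $f_i$ and the proper closed convex function $g_i$. The agents communicate through a mixing matrix $W$.

PG-EXTRA \cite{PGEXTRA} solves \eqref{problem} with a constant stepsize that depends on the network. NIDS \cite{NIDS} removes this dependence by exchanging gradient information. Guo, Shi, Cao and Wang \cite{Guo} introduced D-iPGM, which exchanges only states and permits inexact proximal steps. For primal stepsizes $\tau_i<2/L_i$, a dual stepsize $\beta\le 0.5/\max_i\tau_i$ and summable errors, they proved convergence. They also obtained a linear rate under metric subregularity. Their $O(1/k)$ ergodic rate needs $\tau_i<1/L_i$, and their $o(1/k)$ last-iterate rate needs exact proximal steps.

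D-iPGM is an instance of the primal-dual method AFBA/PDDY \cite{AFBA,PDDY}, and NIDS is an instance of PD3O \cite{PD3O}. Stepsize conditions for these methods involve two numbers. For a common primal stepsize $\tau$ they are
\[
\ell=\tau\max_iL_i,\qquad b=\tau\beta\|I-W\|.
\]
The classical condition is $\ell<2$, $b\le1$. If either the smooth or the nonsmooth primal term is absent, the sharp bound on $b$ is $4/3$ \cite{LiYan21,YanLi}; see \cite{LiYanDec} for smooth NIDS. When both terms are present, Li and Yan \cite{YanLi} enlarged the region for AFBA/PDDY. The best results known to us are those of Dai and Yan \cite{DaiYan}. They enlarged that region further and proved ergodic rates in it for exact iterations. They also showed, by a two-dimensional example, that the full rectangle $\ell<2$, $b<4/3$ is not admissible. For PD3O their condition remains $b\le1$, and they ask whether it can be relaxed. Table~\ref{tab} collects these bounds.

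\begin{table}[!t]
\renewcommand\arraystretch{1.5}
\centering
\caption{Upper Bounds on the Normalized Stepsize Product $b$ for $0<\ell<2$}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Reference}&\textbf{Algorithm}&\textbf{Bound on $b$}&$\ell=1.5$&$\ell=1.9$\\\hline\hline
\cite{Guo}&D-iPGM&$1$&$1$&$1$\\\hline
\cite{NIDS,PD3O,DaiYan}&NIDS, PD3O&$1$&$1$&$1$\\\hline
\cite{YanLi}&AFBA/PDDY&$(8-2\ell)/(6-\ell)$&$1.111$&$1.024$\\\hline
\cite{DaiYan}&AFBA/PDDY&$(2\ell-3+\sqrt{9-4\ell})/\ell$&$1.155$&$1.044$\\\hline\hline
\textbf{This paper}&all of the above&$b_\star(\ell)$, necessary and sufficient&$1.333$&$1.265$\\\hline
\end{tabular}
\end{table}

Last-iterate rates are usually derived from a monotone fixed-point residual \cite{DavisYin}. Errors destroy this monotonicity, and the $O(1/k)$ bounds on the squared residual in \cite{LFP,BCP} ask for more than summability of the errors. Three questions arise.

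\textbf{Question 1.} For exactly which $(\ell,b)$ do D-iPGM and NIDS always converge?

\textbf{Question 2.} Do the sublinear and linear rates hold in that whole region?

\textbf{Question 3.} Does the $o(1/k)$ last-iterate rate survive inexact proximal steps?

We show that the answer to Question 1 is
\begin{equation}\label{region}
\ell<2,\qquad b<b_\star(\ell):=
\begin{cases}
\dfrac43,&0<\ell\le\dfrac32,\\[2mm]
\dfrac{1+4\sqrt{1-\ell/2}}{\big(1+\sqrt{1-\ell/2}\big)^2},&\dfrac32<\ell<2.
\end{cases}
\end{equation}
Questions 2 and 3 have affirmative answers, the latter for all nonincreasing summable tolerances. The positive results are proved for AFBA/PDDY and PD3O on general three-function problems, while the counterexamples are instances of \eqref{problem}. Hence \eqref{region} is exact in both settings.

The proofs use noncausal multipliers of Zames--Falb type \cite{ZF,WB}. Such multipliers are an established tool for proving linear rates of first-order methods \cite{LRP,Freeman}. Here we construct explicit multipliers that reach the boundary of \eqref{region}. We combine them with an extension of finite trajectories, which gives bounds on the last iterate without strong convexity or a monotone residual.

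Section~\ref{sec:alg} puts the algorithms into a common form. Section~\ref{sec:conv} gives the convergence results, Section~\ref{sec:sharp} gives the counterexamples, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\emph{Notations:} All spaces are finite-dimensional, and $\|\cdot\|$ is the Euclidean or spectral norm. The superscripts ${\sf T}$ and ${\sf H}$ denote the transpose and the conjugate transpose. For a sequence, $\Delta\xi^k=\xi^k-\xi^{k-1}$ and $\|\xi\|_2^2=\sum_k\|\xi^k\|^2$. A function $D(w)=\sum_{j\in\mathbb Z}D_jw^j$ on the unit circle acts on sequences by $(D\xi)^k=\sum_jD_j\xi^{k-j}$. The letter $C$ denotes positive constants that depend \emph{only on $(\ell,b)$} and may change from line to line.

\section{Decentralized Inexact Proximal Gradient Methods}\label{sec:alg}
Let $\M{x}$ stack the local copies $\mathrm{x}_1,\dots,\mathrm{x}_N$. Put $F(\M{x})=\sum_if_i(\mathrm{x}_i)$, $G(\M{x})=\sum_ig_i(\mathrm{x}_i)$, $\M{W}=W\otimes I_n$, $\M{V}=\sqrt{\M{I}-\M{W}}$ and $\Gamma=\diag\{\tau_1I_n,\dots,\tau_NI_n\}$.

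\begin{ass}\label{assW}
$W$ is symmetric and doubly stochastic, has a positive diagonal, and satisfies $\ker(I-W)=\mathrm{span}\{\M{1}\}$.
\end{ass}
Then $\|I-W\|<2$ by Gershgorin's theorem, and \eqref{problem} amounts to minimizing $F+G$ subject to $\M{V}\M{x}=\M{0}$.

\subsection{The Algorithms}
Starting from $\bm\lambda^0=\M{0}$, D-iPGM \cite{Guo} performs
\begin{equation}\label{dipgm}
\begin{aligned}
\M{d}^k&\in\partial G(\tilde{\M{x}}^k)+\nabla F(\M{x}^k)-\bm\lambda^k+\Gamma^{-1}(\tilde{\M{x}}^k-\M{x}^k),\\
\bm\lambda^{k+1}&=\bm\lambda^k-\beta(\M{I}-\M{W})\tilde{\M{x}}^k,\qquad
\M{x}^{k+1}=\tilde{\M{x}}^k-\Gamma(\bm\lambda^k-\bm\lambda^{k+1}).
\end{aligned}
\end{equation}
The first line says that $\tilde{\M{x}}^k$ is a proximal step with error $\M{d}^k$. With the same kind of error, NIDS reads
\begin{equation}\label{nids}
\begin{aligned}
\M{d}^{k+1}&\in\partial G(\M{x}^{k+1})+\nabla F(\M{x}^k)-\bm\lambda^k+\Gamma^{-1}(\M{x}^{k+1}-\M{x}^k),\\
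\bm\lambda^{k+1}&=\bm\lambda^k-\beta(\M{I}-\M{W})\big(2\M{x}^{k+1}-\M{x}^k+\Gamma\nabla F(\M{x}^k)-\Gamma\nabla F(\M{x}^{k+1})\big).
\end{aligned}
\end{equation}

\subsection{Comparison With AFBA/PDDY and PD3O}
Consider, more generally, the saddle function and KKT mapping
\[
\mathcal L(x,y)=f(x)+g(x)+\langle Ax,y\rangle-h(y),\qquad
\mathcal J(x,y)=\big(\partial g(x)+\nabla f(x)+A\tr y,\ \partial h(y)-Ax\big).
\]
\begin{ass}\label{assF}
The function $f$ is convex and $\ell$-smooth with $\ell>0$. The functions $g$ and $h$ are proper, closed and convex, and $\|A\|^2\le b$. The set $\mathcal M^*=\mathcal J^{-1}(0)$ of saddle points is nonempty.
\end{ass}
With unit stepsizes and errors $e_1^k,e_2^k$, AFBA/PDDY is
\begin{equation}\label{afba}
\begin{aligned}
e_1^k&\in\partial g(p^k)+p^k-x^k+q^k+A\tr y^k,&q^k&=\nabla f(x^k),\\
e_2^{k+1}&\in\partial h(y^{k+1})+y^{k+1}-y^k-Ap^k,\qquad&x^{k+1}&=p^k-A\tr(y^{k+1}-y^k),
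\end{aligned}
\end{equation}
for $k\ge0$. For $k\ge1$, PD3O is
\begin{equation}\label{pd3o}
\begin{aligned}
e_1^k&\in\partial g(p^k)+p^k-p^{k-1}+q^{k-1}+A\tr y^{k-1},\\
e_2^k&\in\partial h(y^k)+y^k-y^{k-1}-A(2p^k-p^{k-1}+q^{k-1}-q^k),
\end{aligned}
\end{equation}
where now $q^k=\nabla f(p^k)$. General stepsizes reduce to unit ones by rescaling the variables. For \eqref{dipgm} and \eqref{nids}, write $\bm\lambda^k=-\sqrt\beta\,\M{V}y^k$ with $y^0=0$, multiply the primal iterates by $\Gamma^{-1/2}$, and set
\[
f=F\circ\Gamma^{1/2},\quad g=G\circ\Gamma^{1/2},\quad h=0,\quad A=\sqrt\beta\,\M{V}\Gamma^{1/2},\quad e_1^k=\Gamma^{1/2}\M{d}^k,\quad e_2^k=0.
\]
Then \eqref{dipgm} becomes \eqref{afba} with $p^k=\Gamma^{-1/2}\tilde{\M{x}}^k$, and \eqref{nids} becomes \eqref{pd3o} with $p^k=\Gamma^{-1/2}\M{x}^k$. One may take
\begin{equation}\label{lb}
\ell=\max_i\tau_iL_i,\qquad b=\beta\|\M{V}\Gamma\M{V}\|<2\beta\max_i\tau_i .
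\end{equation}

We next write both methods as one inclusion. Since $f$ is $\ell$-smooth, its conjugate $f^*$ is $1/\ell$-strongly convex \cite[Theorem 5.26]{Beck}. Hence $\varphi=f^*-\frac1{2\ell}\|\cdot\|^2$ is proper, closed and convex, and $q=\nabla f(x)$ holds if and only if $x-q/\ell\in\partial\varphi(q)$. For $\xi=(p,y,q)$ put $\Phi(\xi)=g(p)+h(y)+\varphi(q)$, and let $e^k=(e_1^k,e_2^k,0)$. For both methods, $\xi^k=(p^k,y^k,q^k)$ satisfies
\begin{equation}\label{incl}
s^k+S_0\xi^k+S_1\xi^{k-1}=e^k,\qquad s^k\in\partial\Phi(\xi^k),\qquad k\ge1.
\end{equation}
Here $S(w)=S_0+wS_1$ equals $S_{\rm A}(w)$ for \eqref{afba} and $S_{\rm P}(w)$ for \eqref{pd3o}, where
\[
S_{\rm A}(w)=\begin{pmatrix}(1-w)I&(2-w)A\tr&I\\-wA&(1-w)I&0\\-wI&(1-w)A\tr&I/\ell\end{pmatrix},\qquad
S_{\rm P}(w)=\begin{pmatrix}(1-w)I&wA\tr&wI\\-(2-w)A&(1-w)I&(1-w)A\\-I&0&I/\ell\end{pmatrix}.
\]
Note that $S_{\rm P}(w)=JS_{\rm A}(w)\tr J$ with $J=\diag\{-I,I,I\}$, and that $S_{\rm A}(1)=S_{\rm P}(1)$. The zeros of $\partial\Phi+S(1)$ form the closed set
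\[
\Xi^*=\{(x^*,y^*,q^*):(x^*,y^*)\in\mathcal M^*,\ q^*=\nabla f(x^*)\}.
\]
We measure optimality by the residual
\begin{equation}\label{res}
r^k:=s^k+S(1)\xi^k=e^k+S_1\Delta\xi^k .
\end{equation}
Its blocks are $r_1^k=s_1^k+A\tr y^k+q^k$, $r_2^k=s_2^k-Ap^k$ and $r_3^k=s_3^k+q^k/\ell-p^k$. Therefore
\begin{equation}\label{kkt}
q^k=\nabla f(p^k+r_3^k),\qquad \dist\big(0,\mathcal J(p^k,y^k)\big)\le(1+\ell)\|r^k\|.
\end{equation}

\section{Convergence Analysis}\label{sec:conv}
Throughout this section, Assumption~\ref{assF} and condition \eqref{region} hold. The sequence $\{\xi^k\}$ comes from \eqref{afba} or \eqref{pd3o}, with $\|e^k\|\le\varepsilon_k$ and $\sum_k\varepsilon_k<\infty$. The local stopping rule of \cite{Guo} gives such a bound, up to a constant factor in $\varepsilon_k$.

\subsection{Convergence Under General Convexity}
The curved part of the boundary of \eqref{region} is parametrized by
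\[
\ell_u=2(1-u^2),\qquad b_u=\frac{1+4u}{(1+u)^2},\qquad 0<u\le\frac12,
\]
and $b_u$ increases from $1$ to $4/3$. By \eqref{region} we can fix $u\in(0,1/2]$ with $\ell<\ell_u$ and $b<b_u$. For $|w|=1$ define
\begin{gather*}
m_{a,\theta}(w)=\frac{1+a}2+\frac{1-a-\theta}4\,w+\frac{1-a+\theta}4\,\bar w,\qquad
t=2u(1-u),\quad t'=\frac{2u^3}{1-u},\quad\rho=\frac{1+u}{1-u},\\
\mu_1=m_{1,-t},\qquad\mu_2=m_{1+4u,\,t},\qquad\mu_3=m_{\rho,-t'}.
\end{gather*}
We have $\mu_i(1)=1$, $\re\mu_i\ge1$ and $|\mu_i|\le4$. The multiplier $M$ is
\[
M_{\rm A}=\diag\{\mu_1I,\mu_2I,\mu_3I\}\ \text{ for \eqref{afba}},\qquad M_{\rm P}=\big(\overline{M_{\rm A}}\big)^{-1}\ \text{ for \eqref{pd3o}}.
\]
The first lemma shows that $M$ makes the linear part of \eqref{incl} positive. This is where the stepsize condition enters.

\begin{lem}\label{lem:freq}
There is $\delta>0$, depending only on $(\ell,b)$, such that for all $|w|=1$ and all complex $\xi=(p,y,q)$,
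\[
\re\big[(M(w)\xi)\he S(w)\xi\big]\ge\delta\big(|1-w|^2\|\xi\|^2+\|q\|^2\big).
\]
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:freq}.\end{IEEEproof}

To exploit the convexity of $\Phi$, we need a multiplier whose coefficients of nonzero index are nonpositive. The multiplier $M$ lacks this property, but a positive scalar factor supplies it. Let
\begin{equation}\label{pi}
\pi(w)=\sum_{j\in\mathbb Z}\frac{3^{-|j|}}2\,w^j=\frac4{4+3|1-w|^2},\qquad D=(1-\gamma\pi)M,\qquad\frac{19}{20}\le\gamma<1.
\end{equation}

\begin{lem}\label{lem:sign}
The coefficients of $M$ and $D$ decay geometrically. For each of the three scalar functions on the diagonal of $D$, the coefficients sum to $1-\gamma$, and those with index $j\ne0$ are nonpositive.
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:sign}.\end{IEEEproof}

These lemmas give two estimates. The first uses a fixed $\gamma$ and replaces Fej\'er monotonicity. The second uses the limit $\gamma\to1$ and replaces monotonicity of the residual.

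\begin{prop}\label{prop}
Let $\xi^*\in\Xi^*$ and $s^*=-S(1)\xi^*$. For $0\le m<K$,
\begin{multline}\label{estA}
\max_{m\le k\le K}\|\xi^k-\xi^*\|^2+\sum_{k=m+1}^K\Big(\|\Delta\xi^k\|^2+\|r^k\|^2+\|q^k-q^*\|^2+\langle s^k-s^*,\xi^k-\xi^*\rangle\Big)\\
\le C\Big(\|\xi^m-\xi^*\|+\sum_{k=m+1}^K\|e^k\|\Big)^2,
\end{multline}
and every term on the left is nonnegative. For $1\le m<K$,
\begin{equation}\label{estB}
\|\Delta\xi^K\|^2+\|r^K\|^2\le C\Big(\|r^m\|^2+\sum_{k=m+1}^K\|e^k\|^2\Big).
\end{equation}
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:prop}.\end{IEEEproof}

\begin{thm}\label{thm:conv}
Under Assumption~\ref{assF}, condition \eqref{region} and summable errors, $\xi^k$ converges to a point $\xi^\infty=(x^\infty,y^\infty,q^\infty)\in\Xi^*$. In particular, the local iterates of D-iPGM and of NIDS converge to a common solution of \eqref{problem}.
\end{thm}
\begin{IEEEproof}
By \eqref{estA}, $\{\xi^k\}$ is bounded and $r^k\to0$. Let $\xi^\infty$ be a cluster point. The graph of $\partial\Phi$ is closed, so \eqref{res} gives $\xi^\infty\in\Xi^*$. Estimate \eqref{estA} with $\xi^*=\xi^\infty$ yields
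\[
\sup_{k\ge m}\|\xi^k-\xi^\infty\|\le C\Big(\|\xi^m-\xi^\infty\|+\sum_{k>m}\varepsilon_k\Big).
\]
The right side tends to zero along a subsequence of $m$, so $\xi^k\to\xi^\infty$. In \eqref{afba} we also get $x^{k+1}=p^k-A\tr\Delta y^{k+1}\to x^\infty$.
\end{IEEEproof}

\subsection{Sublinear Rates Under General Convexity}
Fix $\xi^*\in\Xi^*$ and put $R=\|\xi^0-\xi^*\|+\sum_{k\ge1}\varepsilon_k$ and $\phi=f+g$. In the decentralized case, $\phi(p)$ is the objective value and $\|Ap\|/\sqrt\beta$ is the consensus error.

\begin{thm}\label{thm:erg}
Let $\bar p^K=\frac1K\sum_{k=1}^Kp^k$ and $\bar y^K=\frac1K\sum_{k=1}^Ky^k$. Under the hypotheses of Theorem~\ref{thm:conv}, for all $x\in\mathrm{dom}\,g$ and $y\in\mathrm{dom}\,h$,
\[
\mathcal L(\bar p^K,y)-\mathcal L(x,\bar y^K)\le\frac{CR\,\big(R+\|x-x^*\|+\|y-y^*\|\big)}K .
\]
If $h=0$, then also $\|A\bar p^K\|\le CR/K$ and $|\phi(\bar p^K)-\phi(x^*)|\le CR(R+\|y^*\|)/K$.
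\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:erg}.\end{IEEEproof}
As in \cite{DaiYan}, the restriction $\ell<1$ is avoided by summing the remainder terms of the gap inequality instead of requiring them to be nonpositive.

\begin{thm}\label{thm:last}
Let $\mathcal R_k=\|\xi^k-\xi^{k-1}\|^2+\dist^2(0,\mathcal J(p^k,y^k))$. Under the hypotheses of Theorem~\ref{thm:conv}, there are numbers $0\le a_k\le CR^2$ with $a_k\to0$ such that
\[
\mathcal R_k\le\frac{a_k}k+C\sum_{k/2<j\le k}\varepsilon_j^2,\qquad k\ge2.
\]
If $\{\varepsilon_k\}$ is nonincreasing, then $\mathcal R_k\le CR^2/k$ and $\mathcal R_k=o(1/k)$.
\end{thm}
\begin{IEEEproof}
Apply \eqref{estB} with $K=k$ and average over the integers $m\in[k/2,k)$. There are at least $k/3$ of them. With \eqref{kkt}, this gives the first claim for $a_k=C\sum_{m\ge k/2}\|r^m\|^2$, which has the stated properties by \eqref{estA}. If $\{\varepsilon_j\}$ is nonincreasing, then $j\varepsilon_j\le R$. Hence $\sum_{j>k/2}\varepsilon_j^2\le(2R/k)\sum_{j>k/2}\varepsilon_j$, and the second claim follows.
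\end{IEEEproof}

\begin{rmk}
Theorem~\ref{thm:last} covers the tolerances $\varepsilon_k=\varepsilon_0/(k+1)^r$ proposed in \cite{Guo} for every $r>1$. Summability alone is not enough for the rate. If $f$, $g$, $h$ and $A$ vanish, then $\Delta p^k=e_1^k$, and a summable sequence need not be $O(k^{-1/2})$.
\end{rmk}

\subsection{Linear Rate Under Metric Subregularity}
The mapping $\mathcal J$ is metrically subregular at $((x^\infty,y^\infty),0)$ with modulus $\kappa$ if $\dist((x,y),\mathcal M^*)\le\kappa\dist(0,\mathcal J(x,y))$ for all $(x,y)$ near $(x^\infty,y^\infty)$.

\begin{thm}\label{thm:lin}
Add this property to the hypotheses of Theorem~\ref{thm:conv}. There is $\varrho>0$, depending only on $(\ell,b,\kappa)$, for which the following holds. If
\[
\|e^k\|\le\varrho\|\xi^k-\xi^{k-1}\|+c\,\vartheta^k
\]
for some $c\ge0$, some $\vartheta\in(0,1)$ and all large $k$, then $\xi^k\to\xi^\infty$ R-linearly.
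\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:lin}.\end{IEEEproof}
For D-iPGM we have $x^{k+1}-x^k=(I-A\tr A)\Delta p^k$. So the relative error rule $\|\M{d}^k\|\le\varrho_k\|\M{x}^{k+1}-\M{x}^k\|$ of \cite{Guo} is covered once $\varrho_k$ is small. In its smaller stepsize region, \cite{Guo} proves a Q-linear rate for the distance to $\mathcal M^*$; we claim only an R-linear rate.

\section{Sharpness of the Stepsize Condition}\label{sec:sharp}
Call $W$ \emph{balanced} if $N\ge2$ and the orthogonal projector onto the top eigenspace of $I-W$ has a constant diagonal. This holds whenever $W$ is invariant under a transitive group of permutations. Examples are all networks with two agents, and rings, tori, hypercubes and complete graphs with uniform weights.

\begin{thm}\label{thm:sharp}
Let $W$ be balanced and satisfy Assumption~\ref{assW}. Let $\tau_i=\tau$ and $b=\tau\beta\|I-W\|$, and suppose that $(\ell,b)$ violates \eqref{region}. For each of D-iPGM and NIDS, there are convex $(\ell/\tau)$-smooth quadratics $f_i$, finite convex functions $g_i$ and a starting point $\M{x}^0$ with the following property. A saddle point exists, but the primal iterates of the exact method started from $(\M{x}^0,\bm\lambda^0=\M{0})$ alternate between two distinct points.
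\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:sharp}.\end{IEEEproof}

This also determines the best network-independent rule.

\begin{cor}
Let $\ell,\chi>0$. The rule $\max_i\tau_iL_i\le\ell$, $\beta\max_i\tau_i\le\chi$ makes D-iPGM converge, for all summable errors, all $W$ satisfying Assumption~\ref{assW} and all problems with a saddle point, if and only if
\[
\ell<2\quad\text{and}\quad\chi\le b_\star(\ell)/2 .
\]
The same holds for NIDS. In particular, $\tau_i\le3/(2L_i)$ and $\beta\le2/(3\max_i\tau_i)$ are always admissible, and neither constant can be raised while the other is kept.
\end{cor}
\begin{IEEEproof}
Sufficiency follows from Theorem~\ref{thm:conv} and the strict inequality in \eqref{lb}. For necessity, apply Theorem~\ref{thm:sharp} to two agents with $\tau\beta=\chi$. There $\|I-W\|=2W_{12}$ can be arbitrarily close to $2$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
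Condition \eqref{region} is necessary and sufficient for D-iPGM, NIDS, AFBA/PDDY and PD3O to converge on all convex problems. The ergodic, last-iterate and linear rates hold throughout this region and tolerate inexact proximal steps. The constants $C$ do not depend on the dimension or on the functions, but we have not optimized them. For a fixed network that is not balanced, \eqref{region} remains sufficient, and we do not claim that it is necessary.

\appendices
\section{Proof of Lemma~\ref{lem:freq}}\label{app:freq}
\begin{IEEEproof}
\emph{1) The quadratic form for AFBA/PDDY.} By continuity we may assume $w=e^{-\ii\omega}\ne1$. Put $\cs=\cos(\omega/2)$ and $\sn=\sin(\omega/2)$. Then
\[
m_{a,\theta}=\cs^2+a\sn^2+\ii\theta\cs\sn,\quad \frac1{1-w}=\frac{\sn-\ii\cs}{2\sn},\quad|1-w|^2=4\sn^2,\quad 2-w=\bar w+4\sn^2,\quad\bar\mu_1-\mu_2=-4u\sn^2 .
\]
Let $P=(1-w)p$, $Y=(1-w)y$, $Z=A\tr Y$ and $Q=q/(1-u)$. The form $\mathcal F=2\re[(M_{\rm A}\xi)\he S_{\rm A}\xi]$ equals
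\begin{equation}\label{form}
\mathcal F=c_{PP}\|P\|^2+c_{YY}\|Y\|^2+\frac{\ell_u}{\ell}c_{QQ}\|Q\|^2+2\re\big(c_{PZ}P\he Z+c_{QP}Q\he P+c_{QZ}Q\he Z\big),
\end{equation}
where
\begin{align*}
c_{PP}&=2\re\frac{\mu_1}{1-w}=\sn^2+(1-2u+2u^2)\cs^2,\\
c_{YY}&=2\re\frac{\mu_2}{1-w}=(1+4u)\sn^2+(1+2u-2u^2)\cs^2,\\
c_{QQ}&=\frac{2(1-u)^2}{\ell_u}\re\mu_3=\sn^2+\frac{1-u}{1+u}\cs^2,\\
c_{PZ}&=\frac{\bar\mu_1(2-w)-\mu_2\bar w}{|1-w|^2}=\bar\mu_1-u\bar w=(1+u)\sn^2+(1-u)\cs^2-2\ii u^2\cs\sn,\\
c_{QP}&=(1-u)\Big(\bar\mu_3+\frac{\mu_1-\bar\mu_3}{1-w}\Big)=\sn^2+(1-2u+2u^2-2u^3)\cs^2+2\ii u^2\cs\sn,\\
c_{QZ}&=(1-u)\bar\mu_3=(1+u)\sn^2+(1-u)\cs^2+2\ii u^3\cs\sn .
\end{align*}

\emph{2) Nonnegativity on the boundary.} Let $\mathcal F_0$ be \eqref{form} with $\|Y\|^2$ replaced by $\|Z\|^2/b_u$ and $\ell$ replaced by $\ell_u$. With $X=P+(1+u)Z+Q$,
\begin{equation}\label{sos}
\mathcal F_0=\big\|\sn X+2\ii u^2\cs\,(P+uZ)\big\|^2+\cs^2\,\mathcal T,
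\end{equation}
where
\begin{align*}
\mathcal T={}&\frac{1-u}{1+u}\|X\|^2-\frac{4u^4}{1+u}\re P\he X+\frac{2u^3(1-2u^2)}{1+u}\|P\|^2\\
&+4u^4(1-2u)\re P\he Z+u^2\Big(\frac{2(1+u)(2-u)}{1+4u}-4u^4\Big)\|Z\|^2 .
\end{align*}
Indeed, on both sides of \eqref{sos} the coefficient of $\sn^2$ is $\|X\|^2$, and that of $\cs\sn$ is $4u^2\re[\ii(-P\he Z+Q\he P+uQ\he Z)]$. The coefficients of $\cs^2$ agree term by term. For $\|Q\|^2$, $Q\he Z$ and $P\he Z$ this is immediate. For $\|P\|^2$, $Q\he P$ and $\|Z\|^2$ it follows, respectively, from
\begin{align*}
(1+u)(1-2u+2u^2)&=1-u+2u^3,\\
(1+u)(1-2u+2u^2-2u^3)&=1-u-2u^4,\\
(1+u)(1+2u-2u^2)&=(1-u)(1+4u)+2u^2(2-u).
\end{align*}
Since $0<u\le1/2$, the coefficient of $\|Z\|^2$ displayed in $\mathcal T$ is at least $u^2(\frac43-\frac14)\ge u^2$. Completing the squares in $X$ and $Z$ gives
\[
\mathcal T\ge u^3\Big(\frac{2(1-2u^2)}{1+u}-\frac{4u^5}{1-u^2}-4u^3\Big)\|P\|^2\ge u^3\Big(\frac23-\frac16-\frac12\Big)\|P\|^2=0 .
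\]
Thus $\mathcal F_0\ge0$.

\emph{3) Strict positivity.} We have $c_{YY}\ge1$, $\re\mu_3\ge1$ and $\|Z\|^2\le b\|Y\|^2$. Hence
\[
\mathcal F\ge\mathcal F-\mathcal F_0\ge(1-b/b_u)\|Y\|^2+2(1/\ell-1/\ell_u)\|q\|^2 .
\]
Since $c_{PP}\ge1/2$, Young's inequality in \eqref{form} also gives $\mathcal F\ge\frac14\|P\|^2-C(\|Y\|^2+\|q\|^2)$. A convex combination of the two bounds shows that $\mathcal F\ge C^{-1}(\|P\|^2+\|Y\|^2+\|q\|^2)$. As $|1-w|\le2$, the lemma follows for \eqref{afba}.

\emph{4) PD3O.} Put $\zeta=JM_{\rm A}^{-1}\bar\xi$, so that $M_{\rm A}\zeta=J\bar\xi$. Then
\[
(M_{\rm P}\xi)\he S_{\rm P}\xi=\zeta\tr S_{\rm A}\tr J\xi=(J\xi)\tr S_{\rm A}\zeta=(M_{\rm A}\zeta)\he S_{\rm A}\zeta .
\]
The norm of each block of $\zeta$ is at least a quarter of the norm of the same block of $\xi$. So the lemma holds for \eqref{pd3o} with $\delta/16$ in place of $\delta$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:sign}}\label{app:sign}
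\begin{IEEEproof}
The coefficients sum to $1-\gamma$ because $\pi(1)=\mu_i(1)=1$. Each $\mu_i$ and each $\bar\mu_i$ has the form $m=m_{a,\theta}$ with
\[
1\le a\le3,\qquad|\theta|\le\tfrac12,\qquad\text{and either }a=1\text{ or }|\theta|\le a-1 .
\]
It suffices to show, for $\nu=m$ and $\nu=1/m$, that $\nu_j\le\gamma(\pi\nu)_j$ for $j\ne0$. Changing the sign of $\theta$ reflects the coefficients, so we may assume $j\ge1$. The coefficients $m_0,m_1,m_{-1}$ of $m$ satisfy
\begin{equation}\label{three}
m_0+3m_{\pm1}+\tfrac13m_{\mp1}=\tfrac13(4-a\mp2\theta)\ge0 .
\end{equation}

\emph{1) The case $\nu=m$.} By \eqref{three}, $(\pi m)_j=\pi_j(4-a-2\theta)/3\ge0$. This settles everything except $j=1$ with $m_1>0$. In that case $a+\theta<1$ and $\theta<0$, so $(\pi m)_1\ge\pi_1=1/6$. On the other hand, $m_1\le1/8<\gamma/6$.

\emph{2) The case $\nu=1/m$.} The polynomial $z^2-m_0z+m_1m_{-1}$ has discriminant $a+\theta^2/4>0$. Let $z_+>0$ be its larger root, and put $\alpha=-m_1/z_+$ and $\alpha'=-m_{-1}/z_+$. Then $m=z_+(1-\alpha w)(1-\alpha'\bar w)$. We check below that $|\alpha|,|\alpha'|\le1/3$. Hence, up to a common positive factor that we drop,
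\[
\nu_i=\alpha^i,\qquad\nu_{-i}=(\alpha')^i\qquad(i\ge0),
\]
which also proves the geometric decay.

Suppose that $|\theta|\le a-1$, so that $m_{\pm1}\le0$. At $z=-3m_{\pm1}$ the polynomial equals $3m_{\pm1}$ times the left side of \eqref{three}, so it is nonpositive. Thus $z_+\ge-3m_{\pm1}$ and $\alpha,\alpha'\in[0,1/3]$. All $\nu_i$ are nonnegative, and
\[
\gamma(\pi\nu)_j\ge\frac{19}{20}\Big(\frac{\alpha^j}2+\frac{\alpha^{j-1}+\alpha^{j+1}}6\Big)\ge\frac{19}{20}\cdot\frac{19}{18}\,\alpha^j\ge\nu_j .
\]

Suppose instead that $a=1$. Then $m_0=1$, $m_{-1}=-m_1$ and $z_+\ge1$, so $\alpha'=-\alpha$ and $|\alpha|\le1/8$. In $(\pi\nu)_j=\sum_i\nu_i\pi_{j-i}$ we keep the term $i=0$ and bound the negative terms.

If $\alpha\ge0$, negative terms occur only for $i<0$, where $\pi_{j-i}=3^{-|i|}\pi_j$. Hence
\[
\gamma(\pi\nu)_j\ge\frac{19}{20}\Big(1-\sum_{i\ge1}24^{-i}\Big)\pi_j\ge\frac34\pi_j\ge8^{-j}\ge\nu_j .
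\]
If $\alpha<0$, they occur only for $i>0$, where $\pi_{j-i}\le3^i\pi_j$. Hence
\[
\gamma(\pi\nu)_j\ge\frac{19}{20}\Big(1-\sum_{i\ge1}(3/8)^i\Big)\pi_j=\frac{19}{100}\,3^{-j}.
\]
This exceeds $\nu_1<0$ when $j=1$, and it exceeds $8^{-j}\ge\nu_j$ when $j\ge2$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop}}\label{app:prop}
We first treat a finite trajectory that starts at the origin.

\begin{lem}\label{lem:core}
Let $\Psi(\xi)=\psi_1(p)+\psi_2(y)+\psi_3(q)$, where each $\psi_i$ is closed and convex with $\psi_i\ge\psi_i(0)=0$. Suppose that $\xi^{-1}=0$ and that, for arbitrary vectors $e^k$,
\[
s^k+S_0\xi^k+S_1\xi^{k-1}=e^k,\qquad s^k\in\partial\Psi(\xi^k),\qquad0\le k\le K .
\]
Then, for every vector $\bar e$,
\begin{gather}
\max_{0\le k\le K}\|\xi^k\|^2+\sum_{k=0}^K\big(\|\Delta\xi^k\|^2+\|q^k\|^2+\langle s^k,\xi^k\rangle\big)\le C\Big(\sum_{k=0}^K\|e^k\|\Big)^2,\label{coreA}\\
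\|\Delta\xi^K\|^2\le C\Big(\|\bar e\|^2+\sum_{k=0}^K\|e^k-\bar e\|^2\Big).\label{coreB}
\end{gather}
\end{lem}
\begin{IEEEproof}
Put $\xi^k=0$ for $k<0$ and $B_K=\max_{0\le k\le K}\|\xi^k\|$. Note that $\langle s^k,\xi^k\rangle\ge0$. Fix $\gamma\in[19/20,1)$.

\emph{1) Extension beyond $K$.} We extend $\xi$ to a summable sequence on $\mathbb Z$ such that
\begin{equation}\label{ext}
(D\xi)^k=0\quad(k>K),\qquad\sup_k\|\xi^k\|\le\sqrt3\,B_K .
\end{equation}
The new terms depend on $\gamma$ and are not iterates of the algorithm.

Consider one of the three blocks. Call its sequence $z^k$, its function $\psi$, and its scalar multiplier $\sum_jd_jw^j$. By Lemma~\ref{lem:sign}, $d_0>0$, the numbers $a_j=-d_j/d_0$ $(j\ne0)$ are nonnegative, and $\bar a:=\sum_{j\ne0}a_j=1-(1-\gamma)/d_0<1$. The required equations are
\begin{equation}\label{harm}
z^k=\sum_{j\ne0}a_jz^{k-j},\qquad k>K .
\end{equation}
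With $z^k$ fixed for $k\le K$, the right side defines a contraction on the summable sequences indexed by $k>K$. Iterate it from zero.

Every iterate is bounded by $\max_{0\le k\le K}\|z^k\|$. By Jensen's inequality, with weight $1-\bar a$ at the origin, one iteration turns $\Sigma=\sum_{k>K}\psi(z^k)$ into at most $\bar a(\Sigma+\Sigma_0)$, where $\Sigma_0=\sum_{k=0}^K\psi(z^k)<\infty$. So $\Sigma\le\bar a\Sigma_0/(1-\bar a)$ for every iterate. By lower semicontinuity and Fatou's lemma, the fixed point satisfies $\sum_k\psi(z^k)<\infty$. It also satisfies \eqref{ext}.

\emph{2) The nonlinear part.} Let $\sigma^k\in\partial\psi(z^k)$ be the corresponding block of $s^k$, with $\sigma^k=0$ for $k<0$. Put $\eta_k=\sum_{j\ne0}a_j(\psi(z^k)-\psi(z^{k-j}))$. Since $\psi(z^k)$ is summable, $\sum_{k\in\mathbb Z}\eta_k=0$.

For $k>K$, \eqref{harm} and Jensen's inequality give $\bar a\psi(z^k)\le\psi(z^k)\le\sum_{j\ne0}a_j\psi(z^{k-j})$, so $\eta_k\le0$. Hence $\sum_{k\le K}\eta_k\ge0$. For $k\le K$, the subgradient inequality gives
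\[
\Big\langle\sigma^k,z^k-\sum_{j\ne0}a_jz^{k-j}\Big\rangle\ge(1-\bar a)\langle\sigma^k,z^k\rangle+\eta_k .
\]
Sum over $k\le K$, multiply by $d_0$, and add the three blocks. This yields
\begin{equation}\label{nonlin}
\sum_{k=0}^K\langle s^k,(D\xi)^k\rangle\ge(1-\gamma)\sum_{k=0}^K\langle s^k,\xi^k\rangle .
\end{equation}

\emph{3) The linear part.} By \eqref{pi}, $1-\pi=\frac34|1-w|^2\pi$ and $\pi\ge\frac14$. Hence $1-\gamma\pi\ge(1-\gamma)+\frac16|1-w|^2$. Parseval's identity and Lemma~\ref{lem:freq}, applied to $\sum_k\xi^kw^k$, give
\[
\sum_{k\in\mathbb Z}\langle(S\xi)^k,(D\xi)^k\rangle\ge\delta(1-\gamma)\big(\|\Delta\xi\|_2^2+\|q\|_2^2\big)+\frac\delta6\|\Delta^2\xi\|_2^2 .
\]
Terms with $k<0$ vanish because $(S\xi)^k=0$, and terms with $k>K$ vanish by \eqref{ext}. In the others, $(S\xi)^k=e^k-s^k$. Together with \eqref{nonlin}, this gives
\begin{equation}\label{master}
(1-\gamma)\Big(\sum_{k=0}^K\langle s^k,\xi^k\rangle+\delta\|\Delta\xi\|_2^2+\delta\|q\|_2^2\Big)+\frac\delta6\|\Delta^2\xi\|_2^2\le\sum_{k=0}^K\langle e^k,(D\xi)^k\rangle .
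\end{equation}

\emph{4) Proof of \eqref{coreA}.} Take $\gamma=19/20$ and put $\mathcal E=\sum_{k=0}^K\|e^k\|$. By \eqref{ext}, the right side of \eqref{master} is at most $C\mathcal EB_K$. Since $(D\xi)^{K+1}=0$,
\[
(1-\gamma)\|\xi^K\|=\Big\|\sum_jD_j(\xi^K-\xi^{K+1-j})\Big\|\le\sum_j|j-1|\,\|D_j\|\,\|\Delta\xi\|_2\le C\|\Delta\xi\|_2 .
\]
So \eqref{master} implies $\|\xi^K\|^2\le C\mathcal EB_K$. The same argument applies to every shorter horizon $k\le K$ and gives $\|\xi^k\|^2\le C\mathcal EB_K$. Hence $B_K\le C\mathcal E$. Inserting this in \eqref{master} proves \eqref{coreA}.

\emph{5) Proof of \eqref{coreB}.} Let $\gamma\to1$ with the given finite trajectory fixed; $o(1)$ refers to this limit. Put $E=\pi M$, which does not depend on $\gamma$, and put $v=E\xi$ and $\Theta=\|\Delta^2\xi\|_2$. By \eqref{ext}, $v$ is bounded uniformly in $\gamma$. From $D=(1-\gamma)E+\frac34|1-w|^2E$ we get
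\begin{equation}\label{Dv}
(D\xi)^k=(1-\gamma)v^k+\tfrac34(\Delta v^k-\Delta v^{k+1}).
\end{equation}
The coefficients $E_j$ decay geometrically and sum to $I$. Hence $\Delta v^k-\Delta\xi^{k-1}=\sum_jE_j(\Delta\xi^{k-j}-\Delta\xi^{k-1})$, and
\begin{equation}\label{close}
\|\Delta^2v\|_2\le C\Theta,\qquad\|\Delta v^k-\Delta\xi^{k-1}\|\le C\Theta\quad(k\in\mathbb Z).
\end{equation}
In particular $\|\Delta v^0\|\le C\Theta$, because $\Delta\xi^{-1}=0$.

For $k>K$ the left side of \eqref{Dv} is zero. The resulting recurrence has characteristic roots $\zeta$ and $1/\zeta$, where $\zeta\in(0,1)$ and $\zeta+1/\zeta=2+\frac43(1-\gamma)$. Boundedness of $v$ forces $v^{K+1}=\zeta v^K$. Since $\zeta\to1$, we obtain $\Delta v^{K+1}=o(1)$.

Let $\Lambda=\|\bar e\|+(\sum_{k=0}^K\|e^k-\bar e\|^2)^{1/2}$. By \eqref{master}, \eqref{Dv} and telescoping,
\[
\frac\delta6\Theta^2\le o(1)+\frac34\langle\bar e,\Delta v^0-\Delta v^{K+1}\rangle-\frac34\sum_{k=0}^K\langle e^k-\bar e,\Delta^2v^{k+1}\rangle\le C\Lambda\Theta+o(1).
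\]
Thus $\Theta\le C\Lambda+o(1)$. Finally, \eqref{close} at $k=K+1$ gives $\|\Delta\xi^K\|\le C\Lambda+o(1)$. The left side does not depend on $\gamma$, so \eqref{coreB} follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop}]
Take any pair with $s^\circ\in\partial\Phi(\xi^\circ)$. The function $\Psi(\xi)=\Phi(\xi^\circ+\xi)-\Phi(\xi^\circ)-\langle s^\circ,\xi\rangle$ has the form required in Lemma~\ref{lem:core}. By \eqref{incl}, the lemma applies to the sequences $\xi^k-\xi^\circ$ and $s^k-s^\circ$, $m<k\le K$, after a shift of the index. The errors become
\[
e^k-s^\circ-S(1)\xi^\circ,
\]
with the extra term $-S_1(\xi^m-\xi^\circ)$ at $k=m+1$.

First choose $(\xi^\circ,s^\circ)=(\xi^*,s^*)$, so that $s^\circ+S(1)\xi^\circ=0$. Then \eqref{coreA} gives \eqref{estA}. Here $\|\Delta\xi^{m+1}\|$ is bounded by twice the maximal distance to $\xi^*$, and $\|r^k\|$ is bounded by \eqref{res}.

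Next choose $(\xi^\circ,s^\circ)=(\xi^m,s^m)$. The extra term vanishes and the errors are $e^k-r^m$. Then \eqref{coreB} with $\bar e=-r^m$, together with \eqref{res}, gives \eqref{estB}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:erg}}\label{app:erg}
\begin{IEEEproof}
By \eqref{kkt}, convexity and smoothness of $f$ give $f(p^k)-f(x)\le\langle q^k,p^k-x\rangle+\frac\ell2\|r_3^k\|^2$. Adding the subgradient inequalities for $g$ and $h$, we obtain
\begin{align*}
\mathcal L(p^k,y)-\mathcal L(x,y^k)&\le\langle r_1^k,p^k-x\rangle+\langle r_2^k,y^k-y\rangle+\tfrac\ell2\|r_3^k\|^2\\
&=\Big[\langle r^k,\xi^k-\xi^*\rangle-\langle r_3^k,q^k-q^*\rangle+\tfrac\ell2\|r_3^k\|^2\Big]+\langle r_1^k,x^*-x\rangle+\langle r_2^k,y^*-y\rangle .
\end{align*}
The symmetric part of $S(1)$ is $\diag\{0,0,I/\ell\}$, so
\[
\langle r^k,\xi^k-\xi^*\rangle=\langle s^k-s^*,\xi^k-\xi^*\rangle+\|q^k-q^*\|^2/\ell .
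\]
By \eqref{estA}, the brackets therefore sum to at most $CR^2$. By \eqref{res} and \eqref{estA},
\[
\Big\|\sum_{k=1}^Kr^k\Big\|=\Big\|\sum_{k=1}^Ke^k+S_1(\xi^K-\xi^0)\Big\|\le CR .
\]
Summing over $k$ and using Jensen's inequality proves the gap bound.

If $h=0$, then $r_2^k=-Ap^k$, so $\|A\bar p^K\|\le CR/K$. Moreover $Ax^*=0$, and the gap at $(x^*,y^*)$ satisfies
\[
0\le\phi(\bar p^K)-\phi(x^*)+\langle A\bar p^K,y^*\rangle\le CR^2/K .
\]
The objective bound follows.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:lin}}\label{app:lin}
\begin{IEEEproof}
Let $\varsigma_k=\dist(\xi^k,\Xi^*)$. By \eqref{kkt}, $\|q^k-\nabla f(x^*)\|\le\ell\|r^k\|+\ell\|p^k-x^*\|$ for every $x^*$. Metric subregularity and \eqref{kkt} then give $\varsigma_k\le\kappa'\|r^k\|$ for all large $k$, where $\kappa'$ depends only on $\kappa$ and $\ell$.

For an integer $T\ge2$ put $\mathcal E_m=\sum_{k=m+1}^{m+T}\|e^k\|$. Average \eqref{estB}, with $K=m+T$, over the starting indices $m+1,\dots,m+T-1$. Then apply \eqref{estA} with $\xi^*$ a nearest point to $\xi^m$. For large $m$ this yields
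\[
\varsigma_{m+T}\le C\kappa'\big(\varsigma_m/\sqrt T+\mathcal E_m\big).
\]
Fix $T$ so large that the coefficient of $\varsigma_m$ is at most $1/2$. The error condition, the Cauchy--Schwarz inequality and \eqref{estA} give
\[
\mathcal E_m\le C\varrho\sqrt T(\varsigma_m+\mathcal E_m)+cT\vartheta^m .
\]
For $\varrho$ small enough, it follows that $\mathcal E_m\le2C\varrho\sqrt T\varsigma_m+2cT\vartheta^m$ and $\varsigma_{m+T}\le\frac34\varsigma_m+O(\vartheta^m)$. Hence $\varsigma_m$ and $\mathcal E_m$ decay geometrically. Letting $K\to\infty$ in \eqref{estA} gives $\|\xi^m-\xi^\infty\|\le C(\varsigma_m+\sum_{k>m}\|e^k\|)$, which completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
\begin{IEEEproof}
Multiplying $f_i$, $g_i$, $\bm\lambda$ and $\beta$ by $\tau$, we may assume $\tau=1$. Let $B=\diag\{0,b\}\in\R^{2\times2}$.

\emph{1) A planar configuration.} We find a unit vector $p\in\R^2$ and a symmetric matrix $0\preceq H\preceq\ell I$ such that $p':=(I-B)p\ne0$ and
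\begin{equation}\label{cpos}
c:=\tfrac32\langle p,Bp\rangle-2+\langle p,Hp'\rangle\ge0 .
\end{equation}
If $\ell\ge2$, take $p=(1,0)$ and $H=2I$. If $b\ge4/3$, take $p=(0,1)$ and $H=0$.

Otherwise $\ell<2$ and $b_\star(\ell)\le b<4/3$. Then $b=b_u$ for some $u\in(0,1/2)$ with $\ell_u\le\ell$. Choose $p$ with
\[
\langle p,Bp\rangle=\sigma:=\frac{4u}{1+2u^2}.
\]
This is possible because $\sigma\le b$, as $(1+4u)(1+2u^2)-4u(1+u)^2=(1-2u)(1+2u-2u^2)\ge0$. Since $2-b=(1+2u^2)/(1+u)^2$,
\[
\|p'\|^2=1-(2-b)\sigma=\Big(\frac{1-u}{1+u}\Big)^2 .
\]
Let $z$ be a unit vector bisecting the angle between $p$ and $p'$, and let $H=\ell_uzz\tr$. Then
\[
\langle p,Hp'\rangle=\frac{\ell_u}2\big(\langle p,p'\rangle+\|p'\|\big)=(1-u^2)\Big(\frac2{1+u}-\sigma\Big),
\]
and so $c=\sigma(\frac12+u^2)-2u=0$.

Now define
\begin{align*}
\text{for D-iPGM:}&\quad s=\big(\tfrac32B-2I+H(I-B)\big)p,\qquad\eta=\tfrac12Bp;\\
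\text{for NIDS:}&\quad s=\big(\tfrac32B-2I+(I-B)H\big)p,\qquad\eta=B\big(H-\tfrac32I\big)p.
\end{align*}
In both cases $\langle p,s\rangle=c$.

\emph{2) The local functions.} Take a matrix whose $d$ columns form an orthonormal basis of the top eigenspace of $I-W$. Its rows have equal length because $W$ is balanced. Rescale them to unit vectors $v_i\in\R^d$, and define isometries $U_i:\R^2\to\R^{1+d}$ by $U_i(a_1,a_2)=(a_1,a_2v_i)$. Then
\begin{equation}\label{inter}
\beta\sum_j(I-W)_{ij}U_j=U_iB .
\end{equation}
Let
\[
f_i(\mathrm x)=\tfrac12\langle U_i\tr\mathrm x,HU_i\tr\mathrm x\rangle-\langle U_i\eta,\mathrm x\rangle,\qquad
g_i(\mathrm x)=\tfrac c2\|\mathrm x\|^2+|\langle U_i(s-cp),\mathrm x\rangle| .
\]
The function $f_i$ is convex and $\ell$-smooth, and $g_i$ is convex by \eqref{cpos}. Since $\langle s-cp,p\rangle=0$, we have $\pm U_is\in\partial g_i(\pm U_ip)$.

As $\eta$ lies in the range of $B$, \eqref{inter} shows that the vector with blocks $\lambda_i^*=-U_i\eta$ lies in the range of $\M{I}-\M{W}$. Together with $\M{x}^*=\M{0}$ it satisfies the KKT conditions. So a saddle point exists.

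\emph{3) The orbits.} For both methods put $\lambda_i^k=((-1)^k-1)U_i\eta$, so that $\bm\lambda^0=\M{0}$. For D-iPGM put
\[
\tilde{\mathrm x}_i^k=(-1)^kU_ip,\qquad\mathrm x_i^k=(-1)^{k+1}U_ip'.
\]
The dual update and the correction step in \eqref{dipgm} hold by \eqref{inter}. The proximal step is exact because
\[
\mathrm x_i^k-\nabla f_i(\mathrm x_i^k)+\lambda_i^k-\tilde{\mathrm x}_i^k=(-1)^kU_i\big(-p'+Hp'+\eta-p\big)=(-1)^kU_is\in\partial g_i(\tilde{\mathrm x}_i^k).
\]
For NIDS put $\mathrm x_i^k=(-1)^kU_ip$. The dual update in \eqref{nids} holds by \eqref{inter} and the identity $2\eta=B(2H-3I)p$. The proximal step is exact because
\[
\mathrm x_i^k-\nabla f_i(\mathrm x_i^k)+\lambda_i^k-\mathrm x_i^{k+1}=(-1)^kU_i\big(2p-Hp+\eta\big)=(-1)^{k+1}U_is\in\partial g_i(\mathrm x_i^{k+1}).
\]
In both cases $\M{x}^{k+1}=-\M{x}^k\ne\M{0}$ for all $k$.
\end{IEEEproof}

\end{document}
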